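\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\check R}
\newcommand{\hU}{\hat U}
\newcommand{\hV}{\hat V}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\sa}{\mathsf a}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[A hidden current algebra and the open XXZ chain]{A hidden current algebra and the spectrum of the quantum group invariant XXZ chain at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at a root of unity the reflection equation produces an $sl_2$ current algebra commuting with the transfer matrix of the $U_q(sl_2)$-invariant open XXZ chain. The eigenvalues of this transfer matrix, their degeneracies and their Jordan cells are determined for every length, the homogeneous chain included.
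\end{abstract}
\maketitle

\section{Introduction}
The open XXZ chain of \cite{ABBBQ,PS} is the basic lattice model with a quantum group symmetry. Its Hamiltonian, a sum of Temperley--Lieb generators, belongs to the commuting family of Sklyanin's double-row transfer matrix \cite{Sk,KS,MN}. For generic $q$, each solution of the Bethe equations accounts for one irreducible $U_q(sl_2)$-module. Percolation and the other logarithmic minimal models \cite{PRZ}, however, require $q$ to be a root of unity. Bethe roots then escape to infinity or gather in complete strings, irreducible modules merge into tilting modules, and Jordan cells appear \cite{MS,GN}.

For the periodic chain, the degeneracies at roots of unity were traced by Deguchi, Fabricius and McCoy \cite{DFM} to an $sl_2$ loop algebra, whose evaluation parameters were related to the Bethe roots in \cite{FM}; see \cite{HGP,VMY} for recent work. For the open chain, Gainutdinov, Hao, Nepomechie and Sommese \cite{GHNS} observed that different tilting modules may share an eigenvalue, which the quantum group does not explain. Their conjectured formulas for the number of Bethe solutions and for the degeneracies therefore contain correction terms. They obtained these in closed form at the free fermion point $q=i$, and otherwise numerically for at most eight sites. To our knowledge the general count, the completeness of the Bethe ansatz and the symmetry behind the corrections have remained open.

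In this paper we settle these three questions. We follow the idea of Baseilhac and Shigechi \cite{BS}: the $K$-operator is an intertwiner, and its reflection equation can be read as a current algebra in which the spectral parameter enters only through $U=x+x^{-1}$. We apply it to the $K$-operator of spin $N/2$, where $N$ is the order of $q^2$. This operator is scalar on a two-dimensional quotient of its auxiliary space. Its derivative in $q$ there is a current, and the reflection equation becomes the relation of $sl_2[\hU]$, with $\hU=x^N+x^{-N}$.

Commuting Gaudin operators are obtained in a similar way near $q=1$ \cite{Hi}. We also borrow the Wronskian form of the Bethe equations \cite{BGJN}, the passage from reality to transversality \cite{MTV,KSh}, and the comparison with a Hermitian chain having one site fewer \cite{MRRS}.

Section 2 collects the properties of the $K$-operator. In Section 3 we attach a polynomial to each eigenvalue and find its multiplet under a regularity condition. The current algebra and the Jordan form are obtained in Section 4. The last section proves that the homogeneous chain is always regular, and gives the count.

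\medskip\noindent{\bf Notation.}
We fix $q_0$ such that $q_0^2$ has order $N\geq3$; for $N=2$ see \cite{GHNS}. The substitution $(q,x)\to(-q,-x)$ changes the transfer matrix by a sign and a conjugation, so we assume $q_0^N=(-1)^{N-1}$. Then $q_0^{N^2}=1$. Put
\[
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \su=\frac{x^N-x^{-N}}{x-x^{-1}},\qquad f^{[k]}(x)=f(q^kx),\qquad f^\pm=f^{[\pm1]}.
\]
Polynomials in $U$ are also viewed as functions of $x$. A function is \emph{periodic} if $f^{[2]}=f$, and \emph{odd} if $f(1/x)=-f(x)$. An \emph{orbit} is a set $x_0q_0^{2\mathbb Z}\subset\C^*$. A polynomial is \emph{reduced} if it does not vanish on a whole orbit.

\section{The $K$-operator and complete strings}
Let $U_q$ be Lusztig's quantum $sl_2$, generated by $q^{\pm H}$ and the divided powers $E^{(k)},F^{(k)}$, with $\Delta(E)=E\otimes q^H+1\otimes E$ and $\Delta(F)=F\otimes1+q^{-H}\otimes F$. Denote the braiding by $c_{AB}$. Let $V$ be the vector representation, with basis $v_\pm$. The Weyl module $V_k\subset V^{\otimes k}$ has basis $w_j=F^{(j)}v_+^{\otimes k}$ and character $\chi_k(t)$, and the Casimir element $C$ acts on it by $c_k=q^{k+1}+q^{-k-1}$.

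If $A$ or $B$ is $V$, the Lax operator is
\[
\R_{AB}(y)=(qy)^{1/2}c_{AB}-(qy)^{-1/2}c_{BA}^{-1}:\ A\otimes B\to B\otimes A .
\]
For $A=B=V_N$ we use fusion \cite{Ji,KR}: $\R(y)$ is the restriction of
\begin{equation}\label{fus}
\R_{AV}(yq^{1-N})\cdots\R_{AV}(yq^{N-3})\R_{AV}(yq^{N-1})
\end{equation}
to $A\otimes V_N$, normalized to fix $w_0\otimes w_0$. These last matrices commute with each other, and $\R(y)\R(1/y)=1$. All the $\R$ satisfy the Yang--Baxter equation.

\begin{defn}[\cite{Sk}]
A chain is a product of sites $B(z)$, where $B$ is a module and $z\in\C^*$. Its $K$-operator $K_A^W(y)\in\operatorname{End}(W\otimes A)$ is $1$ for the empty chain, and
\[
K_A^{W\otimes B(z)}(y)=\R_{AB}(yz)\,K_A^W(y)\,\R_{BA}(y/z).
\]
The transfer matrix is $\st(x)=\tr_V\big((1\otimes q^H)K_V^W(x/q)\big)$.
\end{defn}

We recall the following from \cite{Sk,KS,MN}. The matrix $\R(z'/z)$ intertwines the $K$-operators of two chains which differ by the exchange $(z,z')\to(z',z)$ of neighbouring sites. The reflection equation is
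\begin{equation}\label{RE}
K_A^{W\otimes B(1/z)}(y)\,K_B^W(z)=K_B^W(z)\,K_A^{W\otimes B(z)}(y).
\end{equation}
The $\st(x)$ commute with each other and with $U_q$. Our main object is
\[
W=V(z_1)\otimes\dots\otimes V(z_L),\qquad \phi=\prod_j(U-Z_j),\qquad Z_j=z_j+z_j^{-1}.
\]
Here $\st(x)=Cx^L+\dots$, and the spectrum on each weight space depends only on $\phi$. We allow non-monic $\phi$ by rescaling $\st$. When all $z_j=1$, the derivative of $\st$ at $x=q$ gives the Hamiltonian of \cite{PS}. An \emph{eigenvalue} always means a joint eigenvalue $\Lambda(x)$ of the family $\st(x)$.

\begin{lem}\label{comm}
$K^W_B(z)$ commutes with the transfer matrix of $W\otimes B(z)$.
\end{lem}
\begin{proof}
With $K=K_V^W(x/q)$ we have
\begin{equation}\label{four}
K_V^{W\otimes B(z)}(x/q)=x\,cKc+x^{-1}c^{-1}Kc^{-1}-z\,cKc^{-1}-z^{-1}c^{-1}Kc .
\end{equation}
Both $cKc^{-1}$ and $c^{-1}Kc$ have quantum trace $\st\otimes1$. So the transfer matrix is invariant under $z\to1/z$, and (\ref{RE}) gives the claim.
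\end{proof}

At $q=q_0$ the vectors $w_1,\dots,w_{N-1}$ span a submodule $V_N^\circ\subset V_N$. Let $\varpi:V_N\to\hV=V_N/V_N^\circ$ be the projection. On $\hV\cong\C^2$ one has $E=F=0$ and $q^H=q^N$, while $E^{(N)},F^{(N)}$ act as the Pauli matrices $\sigma^+,\sigma^-$.

\begin{lem}\label{str}
Let $k\le N$ consecutive sites $V$ carry the parameters $zq^{k-1},zq^{k-3},\dots,zq^{1-k}$.
\begin{enumerate}
\item[(i)] For any weight module $A$, the two products of Lax operators which carry $A$ across these sites preserve $V_k$. The restriction of $\st$ is $\prod_{j=1}^{k-1}(U-U(zq^{k-2j}))$ times the transfer matrix with one site $V_k(z)$ in their place.
\item[(ii)] For $k=2$, $\st$ acts on the quotient by $V_2$ as $D^{[2]}D^{[-2]}$ times the transfer matrix without these sites, where $D=U-U(z)$.
\item[(iii)] For $k=N$ and $q=q_0$ (a complete string), the products also preserve $V_N^\circ$. Attaching such a string to the right of $W$ multiplies $\phi$ by $\hU-b$, where $b=\hU(qz)$. The new transfer matrix acts on $W\otimes\hV$ as $(q^N\hU-b)\,\st\otimes1$.
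\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) are the usual fusion and quantum determinant formulas \cite{Ji,KR}, applied to each row. For (iii), the product of $\R$-matrices which maps the reversed string to the given one is a nonzero multiple of the unnormalized Hecke symmetrizer \cite{Ji}. It sends a monomial with $j$ factors $v_-$ to $[j]!\,[N-j]!\,w_j$, up to a nonzero factor. At $q_0$ its image is $V_N^\circ$, which is therefore invariant. On $\hV\otimes V$ we have $c^2=q^N$, so the quantum trace of (\ref{four}) is $(q^NU-U(z))\,\st\otimes1$. Multiplying by the scalar in (i) gives the last formula.
\end{proof}

We shall use standard facts on tilting modules at $q=q_0$ \cite{PS,An,Do}. Direct summands of $V^{\otimes L}$ are tilting, and tilting modules are determined by their characters. The indecomposable one $T_d$ of highest weight $d$ is the irreducible module $V_d$ if $d<N$. For $0<r<N$, the module $T_{N-1+r}$ has character $\chi_{N-1}(t^r+t^{-r})$. On it $\nu=C-c_{N-1+r}$ has square zero and rank $N-r$, and the commutant of $E,F,q^H$ is $\C[\nu]$. For $0\le r<N$, the module $T_{N-1+r}\otimes\hV^{\otimes n}$ is tilting.

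\begin{defn}
Write $d+1=N(n+1)+r$ with $0\le r<N$. The multiplet $\M_d$ is $T_d$ if $n=-1$, and $T_{N-1+r}\otimes\hV^{\otimes n}$ if $n\geq0$.
\end{defn}
The only eigenvalue of $C$ on $\M_d$ is $c_d$. A comparison of characters gives
\begin{equation}\label{rec}
V\otimes\M_d\cong\M_{d+1}\oplus\M_{d-1}^{\oplus m_d},\qquad
m_d=\begin{cases}0&\text{if $d=0$ or $N\mid d+1$},\\ 2&\text{if $d>0$ and $N\mid d$},\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\section{Bethe polynomials and their multiplets}
For polynomials in $U$, put
\[
\Wr(P,Q)=\frac{P^+Q^--P^-Q^+}{U^+-U^-},\qquad \nabla g=\Wr(g,1).
\]
Like $Q^+Q^-$, these are polynomials in $U$, and they involve $q$ only through $q+q^{-1}$. Note that $\Wr(gQ,Q)=Q^+Q^-\nabla g$ and $\nabla(x^k+x^{-k})=[k](x^k-x^{-k})/(x-x^{-1})$.

\begin{defn}
Let $\deg\phi=L$. A nonzero $Q\in\C[U]$ of degree $M\le L/2$ is a Bethe polynomial if
\begin{equation}\label{BE}
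\phi=\Wr(P,Q)+h\,Q^+Q^-
\end{equation}
for some $P,h\in\C[U]$. At $q=q_0$ it is admissible if it is also monic and reduced.
\end{defn}
We can always take $\deg P<M$, and then $h$ has degree $d=L-2M$. With $\sa=(x-x^{-1})\phi$, define the polynomial $\Lambda_Q\in\C[U]$ by
\begin{equation}\label{TQ}
(x-x^{-1})\,\Lambda_Q\,Q=\sa^+Q^{[-2]}+\sa^-Q^{[2]}.
\end{equation}
Then $\Lambda_Q/\phi\to c_d$ at infinity. If $Q^+Q^-$ has $2M$ distinct roots, (\ref{BE}) says that the right side of (\ref{TQ}) vanishes at the zeros of $Q$. These are the usual Bethe equations.

At $q=q_0$ we can write $h=\nabla g+\su\,p(\hU)$ in a unique way, with $g$ in the span of the $x^k+x^{-k}$, $N\nmid k$. The polynomial $p$ has degree at most $n$, and it is the analogue of the polynomial of \cite{FM}. It satisfies
\begin{equation}\label{av}
\frac1N\sum_{j=0}^{N-1}f^{[2j]}=(x^N-x^{-N})\,p(\hU),\qquad\text{where } f=\frac{\sa}{Q^+Q^-}.
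\end{equation}

\begin{lem}\label{uniq}
Let $Q$ be a Bethe polynomial, and let $\tilde Q\in\C[U]$, of degree at most $L/2$, solve (\ref{TQ}) with the same $\Lambda_Q$. If $q$ is not a root of unity, $\tilde Q/Q$ is constant. If $q=q_0$, $Q$ is reduced, and either $\phi$ is reduced or $p\neq0$, then $\tilde Q/Q\in\C[\hU]$.
\end{lem}
\begin{proof}
By (\ref{TQ}), $w=\Wr(\tilde Q,Q)/\phi$ is periodic, and it vanishes at infinity. So $w=0$ if $q$ is not a root of unity or if $\phi$ is reduced. In general $G=\tilde Q/Q$ satisfies $G^+-G^-=(q-q^{-1})wf$, and (\ref{av}) gives $wp=0$. Hence $G$ is periodic in all cases. Its poles fill whole orbits, so it has none when $Q$ is reduced.
\end{proof}

\begin{prop}\label{gen}
For any $q$ and any Bethe polynomial, $\Lambda_Q$ is an eigenvalue. The triples $(q,\phi,\Lambda_Q)$ are dense in the variety $\mathcal S$ of all $(q,\phi,\Lambda)$ with $\Lambda$ an eigenvalue.
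\end{prop}
\begin{proof}
We use two known results. Let $U_k=U(x_k)$ be the roots of $Q$, and let $\mathcal B(x)$ be the entry of $K_V(x/q)$ which lowers the weight. First, if the $U_k$ are distinct and different from $\pm2$, then $\psi=\prod_k\mathcal B(x_k)v_+^{\otimes L}$ satisfies $\st\psi=\Lambda_Q\psi$ \cite{Sk,MN}. Second, at $q=1$ equation (\ref{BE}) says that $\phi\,Q^{-2}dU$ has no residues, which gives Gaudin's equations. For generic $\phi$ they have $\binom LM-\binom L{M-1}$ monic solutions, with distinct $U_k\neq Z_j,\pm2$, and the vectors
\begin{equation}\label{gau}
\prod_k\Big(\sum_j\frac{\sigma_j^-}{U_k-Z_j}\Big)v_+^{\otimes L}
\end{equation}
form a basis of the highest weight vectors of weight $d$ \cite{SV}.

These solutions are isolated, so they persist for nearby $(q,\phi)$. The leading term of $\psi$ as $q\to1$ is a nonzero multiple of (\ref{gau}), so $\psi\neq0$ generically. The first claim thus holds on an open subset of the irreducible variety of all $(q,Q,P,h)$, and hence everywhere.

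For generic $q$ near $1$ the eigenvalues found are distinct, by Lemma \ref{uniq}. Each has multiplicity at least $d+1$, because $C=c_d$ on its eigenspace. They therefore exhaust $W$. By continuity of the spectrum, every component of $\mathcal S$ dominates the space of $(q,\phi)$. So the constructible set of triples $(q,\phi,\Lambda_Q)$ is dense in each component.
\end{proof}
The proof also shows that $\st$ is a polynomial in $U$. For the rest of this section $q=q_0$.

\begin{prop}\label{exist}
If $\phi$ is coprime to $\su$, every eigenvalue equals $\Lambda_Q$ for an admissible $Q$.
\end{prop}
\begin{proof}
Put $\Lambda_j=Q^{[j+1]}Q^{[-j-1]}\sum_{i=0}^jf^{[j-2i]}$. For a Bethe polynomial at any $q$, the contribution of $P$ to this sum telescopes. It follows that $\Lambda_j$ is an odd Laurent polynomial of degree at most $L+1$, and that
\begin{equation}\label{refl}
\Lambda_j(\pm q)=\sa(\pm q^{j+1}).
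\end{equation}
Approximate the given eigenvalue $\Lambda$ by Proposition \ref{gen}, and rescale the Bethe polynomials so that a subsequence has a limit $Q\neq0$. This $Q$ has the same properties, and $\Lambda_1=(x-x^{-1})\Lambda$. The $\Lambda_j$ do not change when $Q$ is divided by a periodic function. So we may assume that $Q$ has no factor $\hU-b$.

We claim that $Q$ is reduced. Otherwise it vanishes on an orbit $x^N=\epsilon$ with $\epsilon=\pm1$. The function $Q_1=Q/(x^N-\epsilon)$ is nonzero at some point $x_0=\pm q^j$, $j\geq1$, of this orbit, and $Q_1(1/x_0)=-Q_1(x_0)$. Evaluate the identity
\[
Q_1^{[j-1]}\Lambda_j=Q_1^{[-j-1]}\sa^{[j]}+Q_1^{[j+1]}\Lambda_{j-1}^-
\]
at $x=\pm q$. By (\ref{refl}) and $\Lambda_{j-1}(\pm1)=0$ we get $\sa(x_0q)=0$. The same argument for $1/x_0$ gives $\sa(x_0/q)=0$. As $\phi$ is coprime to $\su$, both $x_0q$ and $x_0/q$ lie in $\{\pm1\}$. This is impossible for $N\geq3$.

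Now let $S_j=\sum_{i=1}^jf^{[1-2i]}=\Lambda_{j-1}^{[-j]}/(Q\,Q^{[-2j]})$. For $x_0\in\C^*$ choose $j\geq1$ with $Q(x_0q^{-2j})\neq0$. The principal part of $S_j$ at $x_0$ does not depend on this choice, because $S_{j'}-S_j=S_{j'-j}^{[-2j]}$. Let $g$ be a rational function with these principal parts. Then $gQ$ is a Laurent polynomial. So is $f-g^++g^-$, since $S_{j+1}^+-S_j^-=f$. As $f$ is odd, we may replace $g$ by $\frac12(g(x)+g(1/x))$. This yields (\ref{BE}) with $P=(q-q^{-1})gQ$.
\end{proof}

Let $Q$ be reduced. If $\deg P<M$ and $\Wr(P,Q)=0$, then $P/Q$ is periodic, so $P=0$. Hence $Q$ and $\phi$ determine $(P,h)$. The admissible pairs $(Q,\phi)$ with $\deg Q=M$ thus form a connected manifold $X_M$ of dimension $L+1$, with coordinates $(Q,P,h)$.

\begin{defn}\label{reg}
A point $(Q,\phi)\in X_M$ is regular if
\begin{enumerate}
\item[(a)] $\phi$ is coprime to $\su$;
\item[(b)] the map $(Q,P,h)\mapsto\phi$ has invertible differential there;
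\item[(c)] for $n\geq0$, $p$ has degree $n$ and simple roots; for $n=-1$, $\phi$ is reduced.
\end{enumerate}
A number $b\neq\pm2$ is allowed if $p(b)\neq0$ and $\hU-b$ is coprime to $Q^+Q^-$.
\end{defn}

\begin{lem}\label{att}
If $(Q,\phi)$ is regular, $n\geq0$ and $b$ is allowed, then $(Q,(\hU-b)\phi)$ is regular.
\end{lem}
\begin{proof}
The right sides of (\ref{BE}), for all $P$ and $h$, form a $\C[\hU]$-submodule of codimension $M$ in $\C[U]$. The quotients form a vector bundle over the reduced monic $Q$. Condition (b) says that the section defined by $\phi$ has a nondegenerate zero. Near $Q$, multiplication by $\hU-b$ is an automorphism of this bundle. Finally, $p$ is multiplied by $\hU-b$.
\end{proof}

Let $W_Q$ be the generalized eigenspace of $\Lambda_Q$. Our first main result is the following.

\begin{thm}\label{th1}
At every regular point, $W_Q\cong\M_{L-2M}$ as a $U_q$-module. For generic $\phi$, all admissible pairs $(Q,\phi)$ are regular.
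\end{thm}
\begin{proof}
\emph{Step 1: the character of $W_Q$ is constant.} Let $(Q,\phi)$ be regular, and let $(\phi_s,\Lambda_s)\to(\phi,\Lambda_Q)$ be a sequence of eigenvalues. By Proposition \ref{exist}, $\Lambda_s=\Lambda_{Q_s}$. Pass to a subsequence on which $M'=\deg Q_s$ is constant and the rescaled $Q_s$ have a nonzero limit. By Lemma \ref{uniq} this limit is $QG(\hU)$, so $M'\geq M$ and $n'\le n$. If $n\geq0$, then by (\ref{av}) the polynomials $p_s$ tend to $p/(G^+)^2$. Condition (c) forces $G$ to be constant and $n'\geq n$.

Thus $n'=n$ in all cases, and $d'=d-2i$ with $0\le2i\le r$. The leading coefficients of the eigenvalues give
\[
0=c_d-c_{d'}=(q^i-q^{-i})(q^{d+1-i}-q^{i-d-1}).
\]
So $N$ divides $i$ or $r-i$, whence $i=0$ and the monic $Q_s$ tend to $Q$. By (b), for nearby $\phi$ there is exactly one eigenvalue near $\Lambda_Q$. Hence $W_Q$ varies holomorphically with the $z_j$. The regular set is Zariski open in $X_M$, hence connected. It is enough to compute the character at one regular point.

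\emph{Step 2: $M=0$.} Here $L=d$, and a generic $\phi$ is regular. If $n\le0$, then $W_1$ is a direct summand containing $v_+^{\otimes d}$, so it contains $T_d=\M_d$. Attaching complete strings, by Lemmas \ref{str} and \ref{att}, gives $\operatorname{ch}W_1\geq\operatorname{ch}\M_d$ for every $d$.

For the opposite bound, let $|z_1|\gg\dots\gg|z_d|\gg1$. Choose points $x_1,\dots,x_d$ such that $x_i$ is much larger than the last $i$ parameters and much smaller than the others. In the limit, $K_V(x_i/q)/\phi(x_i)$ is the double braiding with the last $i$ sites. So $\st(x_i)/\phi(x_i)$ tends to the Casimir operator $C_i$ of these sites, while $\Lambda_Q(x_i)/\phi(x_i)\to c_i$. By semicontinuity, $\dim W_1$ is at most the dimension of the joint generalized eigenspace $C_i=c_i$, $1\le i\le d$. Now $c_{i+1}\neq c_{i-1}$ unless $N\mid i+1$, and in that case $m_i=0$. By (\ref{rec}) and induction, this eigenspace is $\M_d$.

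\emph{Step 3: any $M$.} Take $P=0$ with $Q$ and $h$ generic. Then $\phi=hQ^+Q^-$ and $\Lambda_Q=Q^{[2]}Q^{[-2]}\lambda$, where $\lambda\neq0$ is the eigenvalue of Step 2 for the polynomial $h$. Conditions (a) and (c) hold. To check (b), linearize (\ref{BE}) at fixed $\phi$ and evaluate at $x_kq^{\pm1}$, where $Q(x_k)=0$. Eliminating $\delta P(x_k)$ gives $\lambda(x_k)\,\delta Q(x_k)=0$. Hence $\delta Q=0$, and then $\delta P=\delta h=0$.

This chain consists of the $d$ sites of $h$ and of $M$ pairs, which filter $W$ as in Lemma \ref{str}. On a subquotient where the $k$-th pair contributes $V_2$ we have $\st(x_k)=0$, whereas $\Lambda_Q(x_k)\neq0$. So only the quotient by all the $V_2$ contributes to $W_Q$, and Step 2 gives $\M_d$.

Finally, the non-regular points form a proper subvariety of $X_M$, whose image misses a generic $\phi$.
\end{proof}

\section{A current algebra at roots of unity}
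Fix a regular point with $n\geq0$. Put $y=x/q_0$, and suppose that $\hU(x)$ is allowed. Attach to $W$ the complete string with $z=y$. By Lemma \ref{att} and Theorem \ref{th1}, the new generalized eigenspace of $Q$ has dimension $2\dim W_Q$. By Lemma \ref{str}, the subquotient $W_Q\otimes\hV$ accounts for all of it. So it lies in $W\otimes V_N$, and $\varpi$ maps it isomorphically onto $W_Q\otimes\hV$. Let $\iota$ be the inverse map, which is rational in $x$. We use the same letters when two strings are attached.

Now let $q=q_0e^\hbar$, and denote $\partial_\hbar$ at $0$ by a dot. Let $Z(\hbar)$ commute with the transfer matrix of the enlarged chain and satisfy $\varpi Z(0)=\varpi$. The image of $\iota$ continues to a spectral subspace, which $Z(\hbar)$ preserves. Hence
\begin{equation}\label{first}
Z(\hbar)\,\iota(\hbar)=\iota(\hbar)\big(1+\hbar Z'+O(\hbar^2)\big),\qquad Z'=\varpi\dot Z\iota .
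\end{equation}
Commuting families $Z$ give commuting operators $Z'$. Moreover $Z'$ commutes with $\st\otimes1$, and with $U_q$ if $Z$ does.

Since $c^2=q^N$ on $V\otimes\hV$, at $q_0$ we have $\varpi K_{V_N}(y)=\phi(q_0^Nx)\,\varpi$. By Lemma \ref{comm}, formula (\ref{first}) applies to $K(y)=K^W_{V_N}(y)/\phi(q_0^Nx)$.

\begin{defn}[Currents]
We set
\[
\J(x)=\frac{K(y)'}{2N^2(x^N-x^{-N})}\in\operatorname{End}(W_Q\otimes\hV),\qquad
\J^\alpha=\tr_{\hV}(\sigma^\alpha\J),\quad\alpha=1,2,3.
\]
\end{defn}
The $\J^\alpha$ are rational in $x$. They commute with $\st,E,F,q^H$, and they transform as a vector under commutation with $E^{(N)},F^{(N)}$. They do not change if $K$ is multiplied by a scalar $1+O(\hbar)$, or if the $z_j$ move with $\hbar$.

Let $\PP$ be the flip on $\hV\otimes\hV$.

\begin{lem}\label{rmat}
On $V_N\otimes V_N$, for generic $y$, one has $\varpi\R(y)=\PP(1+\hbar\,\mathsf r(y))\varpi+O(\hbar^2)$. The diagonal entry of $\mathsf r(y)$ at $w_0\otimes w_0$ is $0$. Those at $w_0\otimes w_N$ and $w_N\otimes w_0$ equal $-N^2(y^N+1)/(y^N-1)$.
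\end{lem}
\begin{proof}
The weight is conserved. So the only entries of $\varpi\R$ on $\ker\varpi$ go from $w_j\otimes w_{N-j}$, $0<j<N$, to $w_0\otimes w_N$ or $w_N\otimes w_0$. In (\ref{fus}), the entry from $w_{N-j}$ to $w_0$ is an operator $F^{N-j}\kappa(q^{H/2})$ on $A$, where the Laurent polynomial $\kappa$ does not depend on $A$. Lemma \ref{str}(iii), applied to Verma modules, shows that $\kappa=O(\hbar)$. In $A=V_N$ we also have $F^{N-j}w_j=[N]\cdots[j+1]w_N=O(\hbar)$. So the first entry is $O(\hbar^2)$. The second is treated in the same way with $E$.

The off-diagonal entries of $\PP\R$ on $\hV\otimes\hV$ contain $E^N$ or $F^N$, so they are $O(\hbar)$. The diagonal entries at $w_0\otimes w_0$ and $w_N\otimes w_N$ are $1$. With $\{u\}=u^{1/2}-u^{-1/2}$, the other two equal
\[
\prod_{j=0}^{N-1}\frac{\{yq^{-2j}\}}{\{yq^{2N-2j}\}}=1-\hbar N^2\,\frac{y^N+1}{y^N-1}+O(\hbar^2).\qedhere
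\]
\end{proof}

\begin{prop}\label{cur}
The currents depend on $x$ only through $\hU$. As functions of this variable,
\begin{equation}\label{CA}
[\J^\alpha(u),\J^\beta(v)]=2i\sum_\gamma\varepsilon_{\alpha\beta\gamma}\,\frac{\J^\gamma(v)-\J^\gamma(u)}{u-v}.
\end{equation}
Attaching a complete string with allowed $b$ replaces $\J^\alpha(u)$ by
\begin{equation}\label{coact}
\J^\alpha(u)\otimes1+\frac{1\otimes\sigma^\alpha}{u-b}.
\end{equation}
\end{prop}
\begin{proof}
On $W\otimes V_N(y_1)\otimes V_N(y_2)$ consider
\[
Z_1=\R(y_1/y_2)\R(y_1y_2)K(y_1),\qquad Z_2=\R(y_1y_2)K(y_2)\R(y_2/y_1).
\]
Up to a scalar, $Z_2$ is the $K$-operator of $W\otimes V_N(y_1)$. Conjugation by $\R(y_1/y_2)$ turns the same operator with $y_1,y_2$ exchanged into $Z_1$. So both commute with the transfer matrix, by Lemma \ref{comm}. The reflection equation (\ref{RE}) says that $Z_1Z_2=Z_2Z_1$. Therefore $[Z_1',Z_2']=0$.

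Let $\J_i=\J(x_i)$ act on $W_Q$ and the $i$-th copy of $\hV$. By Lemma \ref{rmat},
\[
Z_1'=2N^2(x_1^N-x_1^{-N})\J_1+\PP\,\mathsf r(y_1/y_2)\PP+\mathsf r(y_1y_2).
\]
The sum of the last two terms commutes with $U_q$, because the other terms do. So it is a combination of $1$ and $\PP$, fixed by its diagonal entries. With $u=\hU(x_1)$ and $v=\hU(x_2)$ we obtain
\[
\frac{Z_1'}{2N^2(x_1^N-x_1^{-N})}=\J_1+\frac{\PP-1}{u-v},\qquad
\frac{Z_2'}{2N^2(x_2^N-x_2^{-N})}=\J_2+\frac{\PP-1}{v-u}.
\]
The second formula follows from the first by the above conjugation, and it gives (\ref{coact}). Commutativity now reads $(u-v)[\J_1,\J_2]=[\J_1+\J_2,\PP]$, whose components are (\ref{CA}). Setting $x_2=q_0^2x_1$ or $x_2=1/x_1$ gives $\J^\gamma(x_1)=\J^\gamma(x_2)$.
\end{proof}

Put $\nu=C-c_d$ on $W_Q$. We come to the second main result.

\begin{thm}\label{th2}
At a regular point with $n\geq0$, let $a_1,\dots,a_n$ be the roots of $p$. There are $n$ mutually commuting Pauli triples $\sigma_j^\alpha$ on $W_Q$, and numbers $a_j'$, such that
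\begin{equation}\label{ev}
\J^\alpha(u)=\sum_{j=1}^n\sigma_j^\alpha\,(u-a_j-a_j'\nu)^{-1}.
\end{equation}
The currents and $\nu$ generate the commutant of $E,F,q^H$ in $W_Q$. The transfer matrix acts as $\Lambda_Q+\tilde\Lambda_Q\,\nu$, where $\tilde\Lambda_Q\in\C[U]$ has degree $L$.
\end{thm}
\begin{proof}
Suppose first that the residues $\sigma_j^\alpha$ of $\J^\alpha$ at the $a_j$ are commuting Pauli triples. By Theorem \ref{th1}, the commutant of $E,F,q^H$ is $\operatorname{Mat}_{2^n}(\C[\nu])$. So it is generated by $\nu$ and these triples, and their centralizer in it is $\C[\nu]$. This centralizer contains $\st$, whose leading coefficient is $C$. The last two claims follow.

Let $\J_j^\alpha$ now denote the principal part at $a_j$. The residue of (\ref{CA}) at $v=a_j$ is $[\J^\alpha,\sigma_j^\beta]=2i\sum\varepsilon_{\alpha\beta\gamma}\J_j^\gamma$. It implies $\J^\alpha=\sum_j\rho_j\sigma_j^\alpha+\rho^\alpha$, where $\rho_j$ and $\rho^\alpha$ take values in $\C[\nu]$. Commutation with $E^{(N)}$ and $F^{(N)}$ gives $\C[\nu]$-linear derivations of the matrix algebra, which are inner. As the $\J^\alpha$ form a vector, they are traceless over $\C[\nu]$, so $\rho^\alpha=0$. Then (\ref{CA}) is the resolvent identity for $\rho_j$, which gives (\ref{ev}).

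It remains to prove the supposition. It is empty for $n=0$, where $\J^\alpha=0$. Start from a regular point with $n=0$ and the same $M,r$, and attach $n$ strings with generic $b_1,\dots,b_n$. By (\ref{coact}), $\J^\alpha=\sum_j\sigma_j^\alpha/(u-b_j)$ at the resulting regular point. Draw small disjoint discs around the $b_j$. At nearby points of $X_M$, by (\ref{CA}), the integrals of the $\J^\alpha$ around these discs define a representation of $sl_2^{\oplus n}$. Such representations are rigid, so the integrals remain commuting Pauli triples.

Each disc contains one root $a_j$, and all its other points $b$ are allowed. For such $b$, (\ref{av}) shows that $\hU-b$ does not divide $\phi$. So there is an $x$ with $\hU(x)=b$ and $\phi(q_0^Nx)\neq0$, and $\J^\alpha$ is holomorphic at $b$. The integrals are therefore the residues at the $a_j$.

Thus, on a nonempty open set, $p^2\J^\alpha$ is a polynomial of degree less than $2n$ and the residues satisfy the Pauli relations. These are holomorphic conditions. For generic $z_j$ they depend only on $(Q,\phi)$, since permuting or inverting the $z_j$ conjugates all $K$-operators. They extend to the connected regular set.
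\end{proof}

\section{The homogeneous chain}
Let $\phi_0=(U-2)^L$. This polynomial is reduced and coprime to $\su$, but it is far from generic. We show that a failure of regularity would create non-real eigenvalues nearby.

\medskip
{\bf a. Reality of the spectrum.} For the Hamiltonian of the homogeneous chain, the next statement is in \cite{MRRS}.

\begin{prop}\label{real}
Let $|q|=1$ with $q$ near $q_0$, and let $\phi\in\mathbb R[U]$ be near $\phi_0$ and divisible by $U-2$. Then every eigenvalue lies in $\mathbb R[U]$.
\end{prop}
\begin{proof}
Write $q=e^\eta$, $x=e^{2\lambda}$, $z_j=e^{2\theta_j}$. Let $R(\lambda)$ be the symmetric six-vertex matrix with weights $\sinh(\lambda+\frac\eta2)$, $\sinh(\lambda-\frac\eta2)$, $\sinh\eta$. Put
\[
k^\pm=\operatorname{diag}\big(\sinh(\xi_\pm+\lambda\pm\tfrac\eta2),\ \sinh(\xi_\pm-\lambda\mp\tfrac\eta2)\big).
\]
On $L-1$ sites consider Sklyanin's transfer matrix
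\[
\mathsf s=\tr_0\,k_0^+R_{0,L-1}(\lambda-\theta_{L-1})\cdots R_{01}(\lambda-\theta_1)\,k_0^-\,R_{01}(\lambda+\theta_1)\cdots R_{0,L-1}(\lambda+\theta_{L-1}).
\]
By \cite{Sk}, the eigenvalues of $4^L\mathsf s$ on Bethe vectors are given by (\ref{TQ}), with the factor of site $L$ in $\phi^\pm$ replaced by $4\sinh(\pm\lambda-\frac\eta2+\xi_+)\sinh(\pm\lambda-\frac\eta2+\xi_-)$. We choose $\xi_\pm=\eta\pm\theta_L$, so that this replacement changes nothing.

Consider the solutions used in Proposition \ref{gen}. As $\eta\to0$, the creation operator of $\mathsf s$ is proportional at leading order to $\sum_{j<L}\sinh(\xi_--\theta_j)\,\sigma_j^-/(U-Z_j)$. So, up to an invertible diagonal matrix, the leading term of the Bethe vector is the component of (\ref{gau}) with last factor $v_+$. For a highest weight vector this component is nonzero. Hence $\det(\zeta-\st)$ divides a fixed power of $\det(\zeta-4^L\mathsf s)$ on an open set of parameters, and therefore everywhere.

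Now take $\theta_L=0$, and $\eta,\lambda$ imaginary. Transposition changes $\theta=(\theta_j)$ into $-\theta$, and complex conjugation changes it into $-\bar\theta$. So $\mathsf s(\theta)^\dagger=\mathsf s(\bar\theta)$. Since $\phi$ is real, $\bar\theta$ is a signed permutation of the small vector $\theta$. By the Yang--Baxter and reflection equations, $\mathsf s^\dagger D=D\,\mathsf s$, where $D$ is a product of normalized $R$-matrices and $k^-$-matrices close to the identity. Then $\langle\psi,D\psi\rangle\neq0$ for all $\psi\neq0$. So the eigenvalues are real for $-2\le U\le2$.
\end{proof}

{\bf b. Regularity.} We use two elementary facts. First, through any solution of $m$ holomorphic equations in $m+1$ unknowns passes a nonconstant holomorphic arc of solutions. Second, comparing the rays $\arg s=0$ and $\arg s=\pi/k$, one sees that
\begin{equation}\label{pui}
\text{a meromorphic germ which is real for real $s^k$ is a series in $s^k$.}
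\end{equation}

\begin{thm}\label{th3}
Every admissible pair $(Q,\phi_0)$ is regular.
\end{thm}
\begin{proof}
By Proposition \ref{gen} and Lemma \ref{uniq}, there are finitely many such pairs. Under the hypotheses of Proposition \ref{real}, a Bethe polynomial and its complex conjugate have the same eigenvalue. So it is real up to a scalar, provided that it is admissible or that $q$ is not a root of unity. For real $Q$, the pair $(P,h)$ with $\deg P<M$ is then real too, being unique.

\emph{Step 1: condition (b).} Let $\xi\in\mathbb R[U]$ have degree at most $L$ and be divisible by $U-2$. Take an arc of solutions of (\ref{BE}) with $\phi=\phi_0+\tau\xi$, where $\tau$ is the extra unknown. By finiteness $\tau$ is not constant, say $\tau=s^k$. By (\ref{pui}), $(Q,P,h)$ is holomorphic in $\tau$. So $\xi$ lies in the image of the differential.

It remains to see that the function
\[
\phi|_{U=2}=\big(Q\,\partial_UP-P\,\partial_UQ\big)|_{U=U_0}+h|_{U=2}\;Q^2|_{U=U_0},\qquad U_0=q+q^{-1},
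\]
has nonzero differential. If $Q$ does not vanish at $U_0$, vary $h$. If it has a simple zero there, add a constant to $P$. If it has a multiple zero, then $P$ does not vanish at $U_0$; otherwise $\phi_0$ would be divisible by $(U^+-U_0)(U^--U_0)=(U-2)(U-q^2-q^{-2})$. In this case add a multiple of $U-U_0$ to $Q$.

\emph{Step 2: $\deg p=n$ for $n\geq0$.} This is automatic if $r=0$. Let $r>0$ and suppose that $\deg p<n$. Let $\mathcal C$ be the space of polynomials $P_0+gQ$, where $\deg P_0<M$ and $g$ lies in the span of the $x^k+x^{-k}$ with $0<k\le d+1$, $N\nmid k$. Its dimension is $L-M-n$. Consider the equation
\begin{equation}\label{drop}
\phi_0=\Wr(\tilde P,\tilde Q)+\su\,\tilde p(\hU)\,\tilde Q^+\tilde Q^- .
\end{equation}
The unknowns are $q$, $\tilde P\in\mathcal C$, $\tilde p$ of degree at most $n$, and $\tilde Q$ of degree at most $M+r\le L/2$ with coefficient $1$ at $U^M$. There are $L+r+2$ unknowns and $L+r+1$ equations, and our point is a solution.

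Let $\varepsilon$, $\mu$, $\tilde p_n$ be the coefficients of $\tilde Q$, $\tilde P$, $\tilde p$ in degrees $M+r$, $L+1-M$, $n$. At our point $\varepsilon=\tilde p_n=0$, and $\mu\neq0$ because $\deg\phi_0=L$. The coefficient of $U^{L+r}$ in (\ref{drop}) is $\varepsilon\big([N(n+1)]\mu+\varepsilon\tilde p_n\big)$. Replace this one equation by the stronger equation
\[
[N(n+1)]\,\mu+\varepsilon\tilde p_n=0,
\]
and take an arc of solutions. If $q$ is constant on it, so is the eigenvalue. Then $\tilde Q=Q$ by Lemma \ref{uniq}, since $r<N$, and the arc is constant. So we may write $q=q_0e^{is^k}$. The product $\varepsilon\tilde p_n$ vanishes to order $k$, so the order of $\varepsilon$ lies strictly between $0$ and $k$. But $\varepsilon$ is real for real $s^k$, which contradicts (\ref{pui}).

\emph{Step 3: the roots of $p$ are simple.} Suppose that $a_0$ is a multiple root, so that $d\geq3N-1$. We insert an almost complete string into $Q$. The unknowns are three numbers $a,\varepsilon,G$, a monic $Q_0$ of degree $M$, a polynomial $P_0$ of degree less than $M$, a polynomial $h_1$ of degree $d-2N$, and $g$ in the span of the $x^k+x^{-k}$ with $0<k<2N$, $k\neq N$. Their number is $L+2$. Define $q$ near $q_0$, and polynomials $D,P_1,Q_1,\tilde Q$, by
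\begin{gather*}
q_0^N[N]=\varepsilon G,\qquad D=q_0^N\hU-a,\\
P_0+gQ_0=DP_1-Q_1\quad(\deg Q_1<N),\qquad \tilde Q=DQ_0+\varepsilon Q_1 .
\end{gather*}
Impose the $L+1$ equations
\begin{equation}\label{blow}
\phi_0=-G\,\su\,Q_0^+Q_0^-+\Wr(Q_0,Q_1)+\Wr(P_1,\tilde Q)+h_1\tilde Q^+\tilde Q^- .
\end{equation}
For $\varepsilon\neq0$ this is (\ref{BE}) for $(\tilde Q,\tilde P,h_1)$, where $\tilde P=Q_0/\varepsilon+P_1$ has degree less than $M+N$. For $\varepsilon=0$ it is (\ref{BE}) for $(Q_0,P_0,h_0)$, where
\[
h_0=(\hU-a)^2h_1+\nabla g-G\,\su .
\]
Divide $h$ by $(\hU-a_0)^2$. The map $h\mapsto p$ is $\C[\hU]$-linear and $(\hU-a_0)^2$ divides $p$, so the remainder has the form $\nabla g$. Hence our point gives a solution with $a=a_0$ and $\varepsilon=G=0$. Take an arc through it. There are three cases.

If $\varepsilon\equiv0$, then $(Q_0,P_0,h_0)$ is constant by finiteness, and $(\hU-a)^2$ divides $p+G$. So $a$ is a critical point of $p$. All the unknowns are then constant, a contradiction.

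If $\varepsilon\not\equiv0$ and $G\equiv0$, then $q=q_0$ and the eigenvalue is constant. By Lemma \ref{uniq}, $\tilde Q/Q$ is linear in $\hU$. By (\ref{BE}), $\phi_0$ then has a factor $\hU-b$, which is false.

In the last case $q=q_0e^{is^k}$, and the order $j$ of $\varepsilon$ satisfies $0<j<k$. The coefficient of $U^M$ in $\tilde P$ has a pole of order $j$ and is real for real $s^k$. This contradicts (\ref{pui}).
\end{proof}

\begin{cor}
Consider the homogeneous chain of any length $L$, or a generic chain, at $q=q_0$.
\begin{enumerate}
\item[(i)] The map $Q\mapsto\Lambda_Q$ is a bijection from the admissible polynomials onto the eigenvalues.
\item[(ii)] Let $d=L-2\deg Q$ and $d+1=N(n+1)+r$. The multiplicity of $\Lambda_Q$ is $d+1$ if $n=-1$. For $n\geq0$ it is $2^nN$ if $r=0$, and $2^{n+1}N$ if $r>0$.
\item[(iii)] In the last case, for generic $x$, $\st(x)$ has on $W_Q$ exactly $2^n(N-r)$ Jordan cells of size two and none larger. In the other cases it is scalar on $W_Q$.
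\item[(iv)] The number $\mathcal N_{L,d}$ of admissible polynomials is given by
\[
\mathcal N_{L+1,d}=\mathcal N_{L,d-1}+m_{d+1}\,\mathcal N_{L,d+1},\qquad \mathcal N_{0,d}=\delta_{d,0},\qquad\mathcal N_{L,-1}=0 .
\]
\item[(v)] Extend the currents by zero to the $W_Q$ with $n=-1$, and write $\J^\alpha=\sum_{k\geq0}\J^\alpha_{(k)}\hU^{-k-1}$. Then $\sigma^\alpha\hU^k\mapsto\J^\alpha_{(k)}$ is a representation of $sl_2[\hU]$ on $W$. Together with $\st$, it generates the algebra of all operators commuting with $\st,E,F,q^H$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) combines Propositions \ref{gen} and \ref{exist} with Lemma \ref{uniq}. Parts (ii), (iii) and (v) follow from Theorems \ref{th1}--\ref{th3}. The characters of the $\M_d$ are linearly independent, so (\ref{rec}) gives (iv).
\end{proof}

For example, take $N=3$ and $L=8$. For $\deg Q=0,1,2,3,4$ there are $1,7,13,27,1$ eigenvalues, of multiplicities $12,12,6,3,1$, and the total dimension is $256$. In general, the tilting modules which share an eigenvalue, and hence the corrections of \cite{GHNS}, are read from the identity
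\[
\M_d\cong\bigoplus_{0\le k\le n/2}\Big[\binom nk-\binom n{k-1}\Big]\,T_{d-2kN}\qquad(n\geq0),
\]
which follows from the characters of the $T_d$ \cite{Do}.

Two points are not claimed. Solutions are counted in the polynomial form (\ref{BE}), and we do not prove that the roots of $Q$ are distinct and non-singular. Also, the results concern the whole transfer matrix: the Hamiltonian alone may have further coincidences, or fewer Jordan cells. The argument is summarized by the scheme
\[
\boxed{\begin{array}{c}\text{reflection equation}\\ \text{for }V_N\end{array}}
\xrightarrow{\ \text{Prop. \ref{cur}}\ }
\boxed{\begin{array}{c}\text{currents}\\ sl_2[\hU]\end{array}}
\xrightarrow{\ \text{Thms \ref{th1}--\ref{th3}}\ }
\boxed{\begin{array}{c}\text{multiplets}\\ T_{N-1+r}\otimes\hV^{\otimes n}\end{array}}
\]

\begin{thebibliography}{99}
\bibitem{ABBBQ} F.C. Alcaraz, M.N. Barber, M.T. Batchelor, R.J. Baxter and G.R.W. Quispel, \emph{Surface exponents of the quantum XXZ, Ashkin--Teller and Potts models}, J. Phys. A 20 (1987) 6397.
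\bibitem{An} H.H. Andersen, \emph{Tensor products of quantized tilting modules}, Comm. Math. Phys. 149 (1992) 149.
\bibitem{BGJN} Z. Bajnok, E. Granet, J.L. Jacobsen and R.I. Nepomechie, \emph{On generalized $Q$-systems}, JHEP 03 (2020) 177.
\bibitem{BS} P. Baseilhac and K. Shigechi, \emph{A new current algebra and the reflection equation}, Lett. Math. Phys. 92 (2010) 47.
\bibitem{DFM} T. Deguchi, K. Fabricius and B.M. McCoy, \emph{The $sl_2$ loop algebra symmetry of the six-vertex model at roots of unity}, J. Stat. Phys. 102 (2001) 701.
\bibitem{Do} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.
\bibitem{FM} K. Fabricius and B.M. McCoy, \emph{Evaluation parameters and Bethe roots for the six-vertex model at roots of unity}, Prog. Math. Phys. 23 (2002) 119.
\bibitem{GHNS} A.M. Gainutdinov, W. Hao, R.I. Nepomechie and A.J. Sommese, \emph{Counting solutions of the Bethe equations of the quantum group invariant open XXZ chain at roots of unity}, J. Phys. A 48 (2015) 494003.
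\bibitem{GN} A.M. Gainutdinov and R.I. Nepomechie, \emph{Algebraic Bethe ansatz for the quantum group invariant open XXZ chain at roots of unity}, Nucl. Phys. B 909 (2016) 796.
\bibitem{Hi} K. Hikami, \emph{Gaudin magnet with boundary and generalized Knizhnik--Zamolodchikov equation}, J. Phys. A 28 (1995) 4997.
\bibitem{HGP} Y. Hu, F. Gerken and T. Posske, \emph{Hidden twisted sectors and exponential degeneracy in root-of-unity XXZ Heisenberg chains}, arXiv:2602.15098.
\bibitem{Ji} M. Jimbo, \emph{A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986) 247.
\bibitem{KR} A.N. Kirillov and N.Yu. Reshetikhin, \emph{Exact solution of the integrable XXZ Heisenberg model with arbitrary spin I}, J. Phys. A 20 (1987) 1565.
\bibitem{KS} P.P. Kulish and E.K. Sklyanin, \emph{The general $U_q[sl(2)]$ invariant XXZ integrable quantum spin chain}, J. Phys. A 24 (1991) L435.
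\bibitem{KSh} M. Kummer and E. Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. 29 (2020) 167.
\bibitem{MN} L. Mezincescu and R.I. Nepomechie, \emph{Quantum algebra structure of exactly soluble quantum spin chains}, Mod. Phys. Lett. A 6 (1991) 2497.
\bibitem{MRRS} A. Morin-Duchesne, J. Rasmussen, P. Ruelle and Y. Saint-Aubin, \emph{On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians}, J. Stat. Mech. (2016) 053105.
\bibitem{MS} A. Morin-Duchesne and Y. Saint-Aubin, \emph{The Jordan structure of two-dimensional loop models}, J. Stat. Mech. (2011) P04007.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. 22 (2009) 909.
\bibitem{PS} V. Pasquier and H. Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nucl. Phys. B 330 (1990) 523.
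\bibitem{PRZ} P.A. Pearce, J. Rasmussen and J.-B. Zuber, \emph{Logarithmic minimal models}, J. Stat. Mech. (2006) P11017.
\bibitem{SV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $sl_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003) 621.
\bibitem{Sk} E.K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988) 2375.
\bibitem{VMY} E. Vernier, Y. Miao and M. Yamazaki, \emph{Lattice non-invertible symmetry from non-commuting transfer matrices}, arXiv:2606.25660.
\end{thebibliography}
\end{document}
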